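\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vf}{\mathit{first}}
\newcommand{\vl}{\mathit{last}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{A Simple Oracle for Planar Reachability Under Single Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Italiano, Karczmarz and Parotsidis [SODA~'21] proved that every planar digraph has an $O(n\log n)$-space oracle that decides in $O(\log n)$ time whether $u$ reaches $v$ after the failure of one vertex or edge. Their construction takes $O(n\log^2 n/\log\log n)$ time. We give a short proof of this theorem, which also lowers the construction time to $O(n\log n)$.

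The idea is to delete a whole neighborhood of the failed vertex, bounded by a constant number of intact directed paths, and to shrink it to that vertex in $O(\log n)$ steps. Euler's formula shows that there are few distinct steps, so all of them can be tabulated. The oracle consists of arrays filled by graph searches. It uses no dominator trees, no range searching, and no other oracle as a black box.
\end{abstract}

\section{Introduction}

A \emph{reachability oracle} for a digraph $G$ is a data structure that tells, for query vertices $u$ and $v$, whether $G$ has a directed path from $u$ to $v$. For planar digraphs with $n$ vertices, Thorup~\cite{Thorup04} gave an oracle of size $O(n\log n)$, and Holm, Rotenberg and Thorup~\cite{HRT15} achieved linear size with constant query time.

A query to a \emph{1-sensitivity} oracle also names a failed vertex or edge $x$, and asks about the graph $G-x$ obtained by deleting it. The main theorem of Italiano, Karczmarz and Parotsidis~\cite[Theorem~1.1]{IKP21} provides such an oracle for planar digraphs, with $O(n\log n)$ space, $O(\log n)$ query time and $O(n\log^2 n/\log\log n)$ preprocessing time. This paper gives an elementary proof of that theorem.

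\paragraph{Related work.}
We know of two earlier approaches. Both start from Thorup's separators, which consist of $O(1)$ directed paths, and study how a failure changes the first vertex of a separator path that $u$ can reach.

In~\cite{IKP21}, a failure off the path is handled with dominator trees, dynamic orthogonal range reporting, path maxima in trees, and an extension of the strong connectivity oracle of~\cite{GIP17} that uses loop nesting forests and decremental range minima. A failure on the path needs a second data structure, based on minimal detours, the oracle of~\cite{HRT15}, and a case analysis of the surviving path.

Chechik, Mozes and Weimann~\cite{CMW23} avoided dominator trees and obtained a labeling scheme, which Boneh, Chechik, Golan, Mozes and Weimann~\cite{BCGMW25} extended to approximate distances. Here too, failures off and on the path have separate solutions. The first uses canonical paths between pairs of separators, and the second uses crossing arguments and a secondary labeling of the path. The bounds are stated up to polylogarithmic factors.

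\paragraph{Our results.}
We prove the main theorem of~\cite{IKP21} with faster preprocessing.

\begin{theorem}\label{t:main}
A planar digraph $G$ with $n$ vertices can be preprocessed in $O(n\log n)$ time and space so that, given vertices $u,v$ and a vertex or edge $x$, one can decide in $O(\log n)$ time whether $u$ reaches $v$ in $G-x$.
\end{theorem}

The algorithms are deterministic, and the bounds are worst-case on a RAM with $\Theta(\log n)$-bit words. The proof assumes only the textbook facts on planar graphs listed in Section~\ref{s:prelim}. We do not treat the 2-reachability oracle of~\cite{IKP21}, and our oracle is not a labeling scheme.

\paragraph{Overview of our 1-sensitivity oracle.}
We triangulate the graph and partition its faces hierarchically into \emph{clusters}. Level $i$ has $O(2^i)$ clusters of size $O(n/2^i)$, each bounded by $O(1)$ directed paths. As long as the failed vertex $x$ touches at most two clusters of level $i$, we let $Z_i$ be the interior of their union. Once it touches three or more, we put $Z_i=\{x\}$ and stop. This gives \emph{zones}
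\[
V=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_\ell=\{x\}.
\]
If $x$ lies on a path that separates two clusters, then the zone contains the part of the path around $x$. This is why failures on a separator need no data structure of their own.

For $i<\ell$, the boundary of the zone consists of $O(1)$ directed paths that survive in $G-Z_i$. The boundary vertices that $u$ reaches in $G-Z_i$ are therefore described by $O(1)$ numbers, namely the first position reached on each path. A table of size $O(n/2^i)$ turns these numbers into those for the next zone in constant time. By Euler's formula only $O(2^i)$ different tables are needed at level $i$, over all choices of $x$. A $u\to v$ path that avoids $x$ is then detected at the first level at which it avoids the zone.

Several ingredients come from earlier work. The layering, the first and last vertices on a path (see also~\cite{Subramanian93}), pieces bounded by $O(1)$ tree paths, and the replacement of the outside of a piece by shortcuts are all in~\cite{Thorup04}. The clustering of a tree is in the style of Frederickson~\cite{Frederickson85}. Replacing $u$ repeatedly by the first vertex it reaches on a path is the ``find the first'' principle of~\cite{CMW23,BCGMW25}. Our stopping rule resembles the treatment of apices in~\cite{CMW23}, where a failure-free oracle is also used inside pieces that avoid the failure. Precomputing the exterior of several pieces at once appears in the distance oracles of~\cite{CMT19}. Our contribution is the sequence of zones, together with the observation that all steps between zones can be tabulated in linear time per level.

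\paragraph{Organization of the paper.}
Section~\ref{s:prelim} sets up notation. Section~\ref{s:thorup} develops the version of Thorup's failure-free oracle that we need. Section~\ref{s:failures} defines the zones and derives Theorem~\ref{t:main} from Theorem~\ref{t:steps}, which is proved in Section~\ref{s:steps}.

\section{Preliminaries}\label{s:prelim}

Input digraphs have no loops or parallel edges, but may have antiparallel edges. A \emph{dipath} is a simple directed path, possibly a single vertex. We write $H[X]$ for the subgraph of $H$ induced by a vertex set $X$, and $H-X$ for the result of deleting $X$.

Let $P$ be a dipath in a digraph $H$. We identify the vertices of $P$ with their positions on $P$ and compare them by $\preceq$. Let $\vf_H^P(w)$ be the earliest vertex of $P$ that $w$ reaches in $H$, and let $\vl_H^P(w)$ be the latest vertex of $P$ that reaches $w$ in $H$. If there is no such vertex, in particular if $w\notin V(H)$, the value is $+\infty$ for $\vf$ and $-\infty$ for $\vl$.

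\begin{fact}[\cite{Subramanian93,Thorup04}]\label{f:path}
Some $u\to v$ walk in $H$ meets $P$ if and only if $\vf_H^P(u)\preceq\vl_H^P(v)$. The values $\vf_H^P(w)$ and $\vl_H^P(w)$ for all $w\in V(H)$ can be computed in time linear in the size of $H$.
\end{fact}
\begin{proof}
A walk through $p\in V(P)$ gives $\vf_H^P(u)\preceq p\preceq\vl_H^P(v)$. Conversely, if the inequality holds, then $P$ leads from $\vf_H^P(u)$ to $\vl_H^P(v)$. To compute $\vf$, search backwards from the vertices of $P$ in order, never entering a vertex visited before. The computation of $\vl$ is symmetric.
\end{proof}

\paragraph{Plane graphs.}
We use the following standard facts; see~\cite{HT74,KM}. A simple planar graph on $k$ vertices has at most $3k$ edges, and at most $2k$ if it is bipartite. A simple planar graph on $n\ge4$ vertices can be embedded and extended to a simple plane triangulation $\Delta$ on the same vertices in linear time. Such a $\Delta$ has $2n-4$ faces, including the outer one, and every vertex is incident with at least three of them. If $T$ is a spanning tree of $\Delta$, then the duals of the edges outside $T$ form a spanning tree $T^*$ of the dual graph. The nodes of $T^*$ are the faces of $\Delta$, and they have degree at most three.

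\section{Reachability Without Failures}\label{s:thorup}

This section follows the ideas of Thorup~\cite{Thorup04}. We give all proofs, because we need the decomposition in terms of faces.

\begin{definition}
A \emph{scaffold} of a digraph $G$ with at least four vertices is a pair $(\Delta,T)$ with the following properties. The graph $\Delta$ is a simple plane triangulation on $V(G)$ that contains the underlying undirected graph of $G$, and $T$ is a spanning tree of $\Delta$. The vertex sequence of every path in $T$ can be cut into at most five segments, each of which, read forwards or backwards, is a dipath of $G$.
\end{definition}

Such segments can be found in time linear in the length of the path, by repeatedly cutting off the longest admissible prefix.

\begin{lemma}[after~\cite{Thorup04}]\label{l:layers}
It suffices to prove Theorem~\ref{t:main} for vertex failures in digraphs that are given with a scaffold.
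\end{lemma}
\begin{proof}
Subdividing every edge turns edge failures into vertex failures and adds $O(n)$ vertices. We treat weakly connected components separately, so assume that $G$ is weakly connected. Add a vertex $r$ with one edge from $r$ to an arbitrary vertex, and put $L_0=\{r\}$. For $j\ge1$, let $L_j$ consist of the vertices outside $L_{<j}=L_0\cup\dots\cup L_{j-1}$ that are reachable from $L_{<j}$ if $j$ is odd, or that reach $L_{<j}$ if $j$ is even.

No edge leaves $L_{\le j}$ for odd $j$, and no edge enters it for even $j$. Hence the layers exhaust the graph, and $L_j$ is found by a forward or backward search from $L_{j-1}$. These searches take linear time in total and produce a spanning tree $T_0$ rooted at $r$. The parent of a vertex of $L_j$ lies in $L_{j-1}\cup L_j$. The edges between vertices of $L_j$ and their parents all point away from the root if $j$ is odd, and all point towards it if $j$ is even.

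For $j\ge1$, let $G_j$ be $G[L_j\cup L_{j+1}]$ together with an isolated vertex $r_j$. A dipath of $G$ whose lowest-numbered layer is $L_j$ lies in $G_j$, because one of $L_{\le j}$ and $L_{\le j+1}$ has no leaving edge and the other has no entering edge. So a query $(u,v,x)$ reduces to queries in the at most two graphs $G_j$ that contain both $u$ and $v$. If $x\notin V(G_j)$, we let $r_j$ fail instead. Graphs $G_j$ with fewer than four vertices are searched directly.

To obtain a scaffold of $G_j$, delete all layers after $L_{j+1}$ and contract $L_{<j}$, which spans a subtree of $T_0$, into $r_j$. Then discard directions, loops and duplicate edges, and triangulate. The tree $T_0$ becomes a spanning tree $T$ rooted at $r_j$. A path of $T$ consists of its topmost vertex and at most two descending paths that avoid $r_j$. Each descending path consists of a segment in $L_j$ and a segment in $L_{j+1}$, either possibly empty, and these are dipaths up to reversal. This gives at most five segments. Only edges with an end in $L_j\cup L_{j+1}$ are inspected, so all the graphs $G_j$ and their scaffolds take $O(n)$ time and space in total.
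\end{proof}

From now on, $G=(V,E)$ has $n$ vertices and a scaffold $(\Delta,T)$, with dual tree $T^*$.

\paragraph{Regions.}
A \emph{region} is a nonempty set $R$ of faces of $\Delta$. Let $V(R)$ be the set of vertices incident with a face of $R$. The \emph{interior} $R^\circ$ is the set of vertices all of whose faces are in $R$, and the \emph{boundary} is $\partial R=V(R)\setminus R^\circ$. Let $G_R$ be the digraph on $V(R)$ formed by the edges of $G$ that lie on a face of $R$. It has size $O(|R|)$. The next fact is immediate from these definitions.

\begin{fact}\label{f:interior}
Every edge of $G$ with an end in $R^\circ$ belongs to $G_R$. Hence a path of $G$ that meets $V(R)$ and avoids $\partial R$ lies entirely in $R^\circ$.
\end{fact}

An edge of $T^*$ \emph{leaves} $R$ if exactly one of its ends is in $R$.

\begin{lemma}\label{l:boundary}
If $c$ edges of $T^*$ leave $R$, then in $O(|R|)$ time one can find a family $\cP(R)$ of at most $5c$ dipaths of $G_R$, each running along $T$, whose vertex sets have union exactly $\partial R$.
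\end{lemma}
\begin{proof}
Let $D$ be the set of edges of $\Delta$ with exactly one incident face in $R$. As we go around a vertex, membership of the current face in $R$ changes an even number of times, and this number is positive exactly for the vertices of $\partial R$. So $D$ decomposes into edge-disjoint cycles whose vertex sets have union $\partial R$. Exactly $c$ edges of $D$ are outside $T$, and every cycle contains at least one of them. Deleting these edges breaks the cycles into $c$ paths of $T$, some of which may be single vertices. Cut each of them into at most five dipaths. All of this takes $O(|R|)$ time, since $|D|\le3|R|$.
\end{proof}

We fix one such family $\cP(R)$ for every region that we use.

\paragraph{Clusters.}
Let $h=\lceil\log_2(2n-4)\rceil$.

\begin{lemma}\label{l:clusters}
In $O(n\log n)$ time one can compute partitions $\cC_0,\dots,\cC_h$ of the faces into regions, called the \emph{clusters} of levels $0,\dots,h$, such that:
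\begin{enumerate}[itemsep=0pt]
\item $|\cC_0|=1$, and $|\cC_i|\le 8\cdot2^i$ for all $i$;
\item every cluster of $\cC_i$ spans a subtree of $T^*$, has at most $2^{h-i}$ faces, and has at most three leaving edges;
\item for $i\ge1$, every cluster of $\cC_{i-1}$ is the union of at most five clusters of $\cC_i$, its \emph{children}.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $\cC_i$ from $\cC_{i-1}$ in linear time. A cluster with at most $2^{h-i}$ faces is copied as its own only child. A larger cluster is split into a centroid of its subtree and the at most three components left by removing the centroid. Each part has at most $2^{h-i}$ faces.

A part has at most three leaving edges, unless it is a component that inherits three of them and also has the edge to the centroid. At most one component does so. Since $T^*$ has maximum degree three, the smallest subtree of $T^*$ containing these four edges has exactly two nodes of degree three, both in the component. Split the component at an edge between these two nodes. Each side now has $2+1=3$ leaving edges.

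Fewer than $2^i$ clusters are split, each into at most five parts. Therefore $|\cC_i|\le|\cC_{i-1}|+4\cdot2^i\le8\cdot2^i$.
\end{proof}

Our tables are addressed as follows. Number the faces so that every cluster is an interval. If $R$ is a union of at most two clusters, then membership of a face in $R$ can be tested in constant time. A table indexed by $V(R)$ is stored as an array with three rows per face of $R$, one for each vertex of the face. Thus a row of $w$ is found in constant time from any face of $R$ incident with $w$. We store such a face with every vertex of every path in $\cP(R)$. For each $w\in V$ we also fix one incident face $f(w)$, and record the cluster that contains it at each level.

\begin{lemma}[after~\cite{Thorup04}]\label{l:inner}
After $O(n\log n)$ preprocessing, given a cluster $B$ and vertices $u,v$, one can decide in $O(\log n)$ time whether $G[B^\circ]$ has a $u\to v$ dipath.
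\end{lemma}
\begin{proof}
For a cluster $A$ of level less than $h$, take the paths of $\cP(A')$ for all children $A'$ of $A$, and delete the vertices of $\partial A$ from them. Call the resulting family of dipaths $\cQ(A)$. The set $\partial A$ is the union of $O(1)$ paths of $T$, and two intersecting paths of a tree intersect in a subpath. So $|\cQ(A)|=O(1)$. We tabulate $\vf$ and $\vl$ for these dipaths in $G[A^\circ]=G_A-\partial A$. This takes $O(|A|)$ time, and hence $O(n)$ time per level.

A query applies the test of Fact~\ref{f:path} to all paths of $\cQ(A)$, for every $A$ that is $B$ or a descendant of $B$ and contains both $f(u)$ and $f(v)$. There is at most one such $A$ per level. A positive test is correct because $A^\circ\subseteq B^\circ$.

Conversely, let $Q$ be a $u\to v$ dipath in $G[B^\circ]$. Among $B$ and its descendants, take a deepest cluster $A$ with $V(Q)\subseteq A^\circ$. It contains $f(u)$ and $f(v)$, and its level is less than $h$ because a single face has empty interior. Choose a child $A'$ with $u\in V(A')$. As $Q$ does not lie in the interior of $A'$, it meets $\partial A'$ by Fact~\ref{f:interior}. So $Q$ meets a path of $\cQ(A)$, and the test for that path succeeds.
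\end{proof}

\section{Reachability Under Failures}\label{s:failures}

For a vertex $x$, let $K_i(x)$ be the set of clusters of $\cC_i$ that contain a face incident with $x$, and let $R_i(x)$ be their union. Note that $K_{i-1}(x)$ consists of the parents of the clusters in $K_i(x)$. Since $|K_0(x)|=1$ and $|K_h(x)|\ge3$, there is a smallest level $\ell(x)\ge1$ with $|K_{\ell(x)}(x)|\ge3$.

We omit the argument $x$ when it is clear. The \emph{zones} of $x$ are
\[
Z_i=R_i^\circ\quad\text{for }0\le i<\ell,\qquad\qquad Z_\ell=\{x\}.
\]
The regions $R_i$ are nested and contain all faces incident with $x$, so $V=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_\ell$.

For $1\le i\le\ell$, let $\cB_i$ be the set of clusters of $\cC_i$ contained in $R_{i-1}$. There are at most ten. We define a family $\cS_i$ of dipaths as follows.
\begin{itemize}[itemsep=0pt]
\item If $i<\ell$, it consists of the paths of $\cP(R_i)$ and of $\cP(B)$ for all $B\in\cB_i\setminus K_i$.
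\item If $i=\ell$, it consists of the pieces left by deleting $x$ from the paths of $\cP(B)$, for all $B\in\cB_i$.
\end{itemize}

\begin{lemma}\label{l:cover}
The family $\cS_i$ consists of $O(1)$ dipaths of $G_{R_{i-1}}-Z_i$. They cover $\partial B\setminus Z_i$ for every $B\in\cB_i$.
\end{lemma}
\begin{proof}
For $i=\ell$ this is immediate from Lemma~\ref{l:boundary}. Let $i<\ell$. At most six edges of $T^*$ leave $R_i$, so that lemma gives $O(1)$ dipaths of $G_{R_{i-1}}$. The paths of $\cP(R_i)$ cover exactly $\partial R_i=V(R_i)\setminus Z_i$, which contains $\partial B\setminus Z_i$ for each $B\in K_i$. For $B\in\cB_i\setminus K_i$, the paths of $\cP(B)$ cover exactly $\partial B$. This set avoids $Z_i$, since each of its vertices is incident with a face outside $R_i$.
\end{proof}

The next lemma expresses a query as $O(\log n)$ tests on dipaths that contain no deleted vertex.

\begin{lemma}\label{l:char}
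There is a $u\to v$ dipath in $G-x$ if and only if at least one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\vf^P_{G-Z_i}(u)\preceq\vl^P_{G-Z_i}(v)$ for some $1\le i\le\ell$ and some $P\in\cS_i$;
\item $G[B^\circ]$ has a $u\to v$ dipath for some cluster $B$ with $x\notin B^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each condition gives a $u\to v$ walk in a subgraph of $G-x$. Conversely, let $Q$ be a $u\to v$ dipath in $G-x$, and let $i$ be the smallest index such that $Q$ avoids $Z_i$. Then $1\le i\le\ell$. If $Q$ meets a path of $\cS_i$, then (a) holds by Fact~\ref{f:path}.

Otherwise, by Lemma~\ref{l:cover}, $Q$ avoids $\partial B$ for every $B\in\cB_i$. It meets $Z_{i-1}\subseteq V(R_{i-1})$, so it meets $V(B)$ for some $B\in\cB_i$. By Fact~\ref{f:interior}, $Q$ lies in $B^\circ$. If $x$ were in $B^\circ$, we would have $K_i=\{B\}$, hence $i<\ell$ and $Z_i=B^\circ$. This is impossible because $Q$ avoids $Z_i$. So (b) holds.
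\end{proof}

The values in condition (a) are supplied by the following theorem.

\begin{theorem}\label{t:steps}
In $O(n\log n)$ time one can build a data structure that, given $u,x\in V$, returns $\vf^P_{G-Z_i}(u)$ and $\vl^P_{G-Z_i}(u)$ for all $1\le i\le\ell(x)$ and all $P\in\cS_i(x)$, in $O(\log n)$ total time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Lemma~\ref{l:layers}, and build the data structures of Lemma~\ref{l:inner} and Theorem~\ref{t:steps}. Also store all sets $K_i(x)$. They are found in $O(n)$ time per level by scanning the faces around each vertex. The total time, and hence the space, is $O(n\log n)$.

For a query $(u,v,x)$ we check the two conditions of Lemma~\ref{l:char}. Condition (a) takes two calls to Theorem~\ref{t:steps} and $O(\log n)$ comparisons. For (b), go down the clusters that contain $f(u)$, and stop at the first cluster $B$ with $x\notin B^\circ$. For $B\in\cC_i$ this means $K_i(x)\ne\{B\}$, which is tested in constant time and holds at level $h$ at the latest. Any cluster that witnesses (b) contains $f(u)$, so it is $B$ or a descendant of $B$, and its interior is contained in $B^\circ$. Hence one call to Lemma~\ref{l:inner} for $B$ decides (b).
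\end{proof}

\section{Proof of Theorem~\ref{t:steps}}\label{s:steps}

We describe only $\vf$. The values $\vl$ are obtained in the same way after reversing all edges and dipaths.

For $1\le i\le\ell(x)$, the \emph{step} of $x$ at level $i$ consists of $R_{i-1}$, $Z_i$ and $\cS_i$. Its \emph{table} holds
\[
\vf^P_{G-Z_i}(w)\qquad\text{for all }w\in V(R_{i-1})\text{ and }P\in\cS_i .
\]
The table has size $O(|R_{i-1}|)=O(2^{h-i})$. The \emph{key} of the step is $K_i(x)$ if $i<\ell(x)$, and $x$ itself if $i=\ell(x)$. The key determines the step and all earlier steps of $x$, so we identify steps of the same level that have the same key. Each vertex keeps pointers to its steps. These are found in $O(n)$ time per level by radix-sorting the keys.

\subsection{Counting the steps}

\begin{lemma}\label{l:count}
There are at most $6|\cC_i|$ steps at level $i$.
\end{lemma}
\begin{proof}
Let $k=|\cC_i|$, and let $\Gamma$ be the simple bipartite graph that joins each $x\in V$ to the clusters in $K_i(x)$. This graph is planar. Indeed, draw the dual of $\Delta$, put each $x\in V$ in its own face of the dual, and join it to all nodes around that face. Every cluster is connected in the dual, and contracting the clusters yields a planar graph that contains $\Gamma$.

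At most $k$ keys consist of one cluster. For each key that consists of two clusters, choose one vertex $x$ with this neighborhood in $\Gamma$, and regard it as an edge between the two clusters. This gives a simple planar graph on $k$ nodes, so there are at most $3k$ such keys. Finally, suppose that $t$ vertices $x$ have $\ell(x)=i$. Each has degree at least three in $\Gamma$. Together with the clusters they induce a bipartite planar graph, so $3t\le2(t+k)$, that is, $t\le2k$.
\end{proof}

\subsection{Computing the tables}

A table refers to paths that may run anywhere in $G-Z_i$. The preceding table lets us compute it without leaving $R_{i-1}$.

\begin{lemma}\label{l:build}
The table of a step at level $i$ can be computed in $O(|R_{i-1}|)$ time, given the table of the preceding step if $i>1$.
\end{lemma}
\begin{proof}
Write $R=R_{i-1}$, so that $Z_i\subseteq Z_{i-1}=R^\circ$. Form a digraph $H$ from $G_R-Z_i$ by adding, for each $w\in\partial R$ and each $P\in\cP(R)$, a \emph{shortcut} edge from $w$ to $\vf^P_{G-Z_{i-1}}(w)$, whenever this vertex exists. For $i=1$ there are no shortcuts, since $\partial R=\emptyset$. For $i>1$ they can be read from the preceding table, since $\cP(R)\subseteq\cS_{i-1}$ and $R\subseteq R_{i-2}$. The digraph $H$ has size $O(|R|)$.

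We claim that $H$ and $G-Z_i$ have the same reachability relation on $V(R)\setminus Z_i$. Every shortcut stands for a dipath in $G-Z_{i-1}\subseteq G-Z_i$, which proves one direction.

For the other, take a dipath of $G-Z_i$ with both ends in $V(R)$, and cut it at every vertex of $V(R)$. Consider a piece, say from $w$ to $w'$, that is not a single edge of $G_R$. Its inner vertices are outside $V(R)$, so neither its first nor its last edge belongs to $G_R$. By Fact~\ref{f:interior} we have $w,w'\in\partial R$, and thus the piece lies in $G-Z_{i-1}$. Choose $P\in\cP(R)$ that contains $w'$. The shortcut from $w$ to $P$ exists and ends no later than $w'$. Moreover $P$ is a dipath of $H$, because it lies in $G_R$ and avoids $R^\circ$. So $w$ reaches $w'$ in $H$, and the claim follows.

The family $\cS_i$ is built in $O(|R|)$ time by Lemma~\ref{l:boundary}, and it consists of $O(1)$ dipaths of $H$ by Lemma~\ref{l:cover}. By the claim, applying Fact~\ref{f:path} in $H$ to each of them fills the table. The rows of vertices in $Z_i$ are set to $+\infty$.
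\end{proof}

We compute the tables in order of increasing level. By Lemmas~\ref{l:clusters}, \ref{l:count} and~\ref{l:build}, the total time is
\[
\sum_{i=1}^{h}O(2^i)\cdot O(2^{h-i})=O(n\log n).
\]

\subsection{The query algorithm}

A table has rows only for the vertices of $V(R_{i-1})$. Any other vertex can be replaced by $O(1)$ boundary vertices.

\begin{lemma}\label{l:relay}
Let $2\le i\le\ell$ and $u\notin Z_{i-1}$. Let $U$ be the set of those vertices $\vf^{P'}_{G-Z_{i-1}}(u)$, for $P'\in\cP(R_{i-1})$, that exist. Then for every $P\in\cS_i$,
\[
\vf^P_{G-Z_i}(u)=\min_{w\in U}\ \vf^P_{G-Z_i}(w),
\]
where the minimum over the empty set is $+\infty$.
\end{lemma}
\begin{proof}
The vertex $u$ reaches all of $U$ in $G-Z_{i-1}\subseteq G-Z_i$, so the left side is at most the right side.

Conversely, let $Q$ be a dipath in $G-Z_i$ from $u$ to a vertex $p$ of $P$. As $p\in V(R_{i-1})$, there is a first vertex $y$ of $Q$ in $V(R_{i-1})$. Either $y=u\notin Z_{i-1}$, or $y$ is preceded by a vertex outside $V(R_{i-1})$. In both cases $y\in\partial R_{i-1}$, and the part of $Q$ up to $y$ avoids $Z_{i-1}$. Choose $P'\in\cP(R_{i-1})$ that contains $y$. Then $w=\vf^{P'}_{G-Z_{i-1}}(u)$ exists and is no later than $y$ on $P'$. Following $P'$ from $w$ to $y$, and then $Q$, shows that $w\in U$ reaches $p$ in $G-Z_i$.
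\end{proof}

Given $u$ and $x$, we go through the steps of $x$ for $i=1,\dots,\ell(x)$ and compute $\vf^P_{G-Z_i}(u)$ for all $P\in\cS_i$.
\begin{enumerate}[itemsep=0pt]
\item If $f(u)\in R_{i-1}$, we read the values from the row of $u$ in the current table. This always applies for $i=1$.
\item Otherwise $u\notin Z_{i-1}$. Since $\cP(R_{i-1})\subseteq\cS_{i-1}$, the previous iteration has computed the set $U$ of Lemma~\ref{l:relay}. Each of its $O(1)$ vertices is stored with an incident face of $R_{i-1}$. We read their rows in the current table and take the minimum for each $P$.
\end{enumerate}
Each iteration takes constant time, and there are at most $h=O(\log n)$ of them. This proves Theorem~\ref{t:steps} and completes the proof of Theorem~\ref{t:main}.\qed

\end{document}
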